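\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assum-L}{Assumptions on $L$}
\newtheorem*{assum-T}{Assumptions on $T$}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}

\title[Sparse domination without geometry]{Sparse domination and sharp weighted estimates beyond spaces of homogeneous type}
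\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a sparse domination theorem for singular operators $T=DL^{-1/2}$ on a general measure space. We assume only that $L$ is self-adjoint, that $e^{-tL}$ is dominated by a symmetric sub-Markov semigroup, and that $D$ is local and controlled by $L^{1/2}$ in $L^2$. No metric, doubling property or off-diagonal estimate is involved, and the Riesz transform of every Riemannian manifold is covered. For $1<p<q<2$ and every $g\ge0$, the integral of $|Tf|^pg$ is bounded by sparse forms on the path space of the semigroup, made of $L^1$ averages of $f$ and $L^{(q/p)'}$ averages of $g$. It follows that the norm of $T$ on $L^p_\omega$ grows at most like the power $\frac1{p-1}$ of the semigroup $A_p\cap RH_{(q/p)'}$ characteristic, and this power is optimal. By duality, every manifold satisfies $\|\Delta^{1/2}u\|_{L^r_\sigma}\le C_r[\sigma]_{A_2}\|\nabla u\|_{L^r_\sigma}$ for $r>4$, with the heat $A_2$ characteristic. All constants depend on the exponents only.
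\end{abstract}

\maketitle

\section{Introduction}

The sharp dependence of a singular integral on a Muckenhoupt weight was found for the Beurling--Ahlfors operator by Petermichl--Volberg \cite{PV}, for the Hilbert transform by Petermichl \cite{Pet}, and for all Calder\'on--Zygmund operators by Hyt\"onen \cite{Hyt}. Lerner \cite{Ler2} and Lacey \cite{Lac} then explained these results through domination by sparse operators. Bernicot, Frey and Petermichl \cite{BFP} showed that this mechanism does not need a kernel. On a doubling space, they consider operators which satisfy $L^{p_0}$-$L^{q_0}$ off-diagonal estimates and a Cotlar inequality relative to a semigroup, where $p_0<2<q_0$. They dominate such operators by sparse forms and obtain, for $p_0<p<q_0$,
\begin{equation}\label{eq:BFP}
\|T\|_{L^p_\omega\to L^p_\omega}\lesssim\big([\omega]_{A_{p/p_0}}[\omega]_{RH_{(q_0/p)'}}\big)^{\max\{\frac1{p-p_0},\frac{q_0-1}{q_0-p}\}}.
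\end{equation}
Their principal examples are Riesz transforms. The regularity of the kernel is gone from this theorem, but the geometry remains: doubling provides the cubes, and the off-diagonal estimates localize the operator to them.

\medskip

The unweighted theory has recently been freed from geometry. Coulhon and Duong proved that $\nabla\Delta^{-1/2}$ is bounded on $L^p$, $1<p\le2$, under doubling and Gaussian bounds \cite{CD1}, and they conjectured that this holds on every complete manifold \cite{CD2}. Using the obstacle problem of Ouyang--Spector--Stockdale \cite{OSS}, the conjecture was proved by Chen--Jiang--Li--Li \cite{CJLL}; see also Ouhabaz \cite{Ouh}. The weighted results for Riesz transforms on manifolds which are closest to ours still rely on geometry. Auscher--Martell \cite{AM4} assume doubling and Gaussian bounds. The sharp dimension-free estimates of Dahmani \cite{Dah} and Domelevo--Petermichl--\v Skreb \cite{DPS} assume a lower bound on the curvature. For general sub-Markov semigroups, Domelevo--Kriegler--Petermichl \cite{DKP} treat the functional calculus on weighted $L^2$, but not the gradient.

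\medskip

In this work we show that sparse domination, and the optimal weighted bound which follows from it, need no geometry below the exponent $2$. As in \cite{DPS}, sparse families live on a path space. The proof is of a different nature, because without curvature we have no martingale representation of the Riesz transform at our disposal. It rests on the formula
\[
f=Kf+L^{1/2}L_\Omega^{-1/2}(\one_\Omega f),
\]
in which $\Omega$ is an arbitrary measurable set and $L_\Omega$ is the Dirichlet realization of $L$ on $\Omega$. Locality gives $Tf=T(Kf)$ outside $\Omega$, a use of locality which we take from \cite{OSS,CJLL}. In contrast with the obstacle decomposition, this one is linear and we are free to choose $\Omega$, so we can adapt it to a function and a weight at the same time. Moreover, $K$ is dominated by an explicit average along the paths which start when the process leaves $\Omega$. The positivity behind this is related to the comparison of fractional Laplacians by Musina--Nazarov \cite{MN}. The estimate of $K$ then reduces to maximal inequalities in the time variable, in the spirit of Calder\'on's transference \cite{Cal}.

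\subsection{The setting}

Let $(M,\mu)$ be a $\sigma$-finite standard Borel measure space. Let $(H_t)_{t\ge0}$ be a symmetric sub-Markov semigroup, that is, a strongly continuous semigroup of self-adjoint contractions on $L^2$ such that $0\le f\le1$ implies $0\le H_tf\le1$.

\begin{assum-L}
$L$ is a non-negative self-adjoint operator on $L^2$, and
\begin{equation}\label{eq:dom}
|e^{-tL}f|\le H_t|f|,\qquad f\in L^2,\ t>0.
\end{equation}
\end{assum-L}

The main case is $H_t=e^{-tL}$.

\begin{assum-T}
There is a linear map $D$ from $\dom L^{1/2}$ to the square integrable sections of a measurable Hilbert bundle over $M$ such that, for all $u\in\dom L^{1/2}$,
\begin{itemize}
\item[(a)] $\|Du\|_2\le\|L^{1/2}u\|_2$;
\item[(b)] $Du=0$ almost everywhere on $\{u=0\}$.
\end{itemize}
The operator $T=DL^{-1/2}$ is the contraction on $L^2$ which satisfies $TL^{1/2}u=Du$ and vanishes on $\ker L$.
\end{assum-T}

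Averages over balls are replaced by
\[
\calA_t\varphi:=\frac{H_t\varphi}{H_t1},\qquad\varphi\ge0.
\]
Here $H_t1>0$ almost everywhere, because $H_t$ is self-adjoint and injective. In the conservative case, $\calA_t=H_t$.

Let $\D$ be the set of dyadic rationals and $\D_+=\D\cap[0,\infty)$. Let $(X_t)_{t\in\D_+}$ be the Markov process of $(H_t)$, sent to a cemetery point $\partial$ when it is killed, with $X_0$ distributed according to $\mu$. We write $\PP$ and $\E$ for its $\sigma$-finite law and the corresponding integral, and $\E_x$ for the expectation given $X_0=x$. Functions on $M$ are extended by $0$ at $\partial$. Put
\[
\av{\varphi}_t:=\calA_t\varphi(X_t),\qquad\calF_t:=\sigma(X_u:u\ge t).
\]
The $\sigma$-algebras $\calF_t$ become finer as $t$ decreases, as do those generated by dyadic cubes of side length $\sqrt t$. Conditional expectations given $\calF_t$ are taken on the set $\{X_t\in M\}$ and are set equal to $0$ elsewhere.

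\begin{definition}[Sparse collection]\label{def:sparse}
Let $\calS$ be a countable family of pairs $(t,Q)$ with $t\in\D_+$, $Q\in\calF_t$ and $Q\subset\{X_t\in M\}$. It is \emph{sparse} if there are pairwise disjoint sets $E_{t,Q}\subset Q$ such that $\PP[E_{t,Q}\,|\,\calF_t]\ge\frac12$ on $Q$.
\end{definition}

\subsection{Results}

Throughout the paper,
\[
1<p<q<2\qquad\text{and}\qquad s:=\Big(\frac qp\Big)'=\frac q{q-p}.
\]
To a sparse collection we attach the form
\[
\Lambda_\calS(f,g):=\sum_{(t,Q)\in\calS}\E\Big[\one_Q\,\av{|f|}_t^p\,\av{g^s}_t^{1/s}\Big].
\]

\begin{theorem}\label{thm:sparse}
There is a constant $C$, depending only on $p$ and $q$, such that for every $f\in L^2$ and every measurable $g\ge0$,
\begin{equation}\label{eq:main}
\int_M|Tf|^pg\,d\mu\le C\sup_{\calS\ \mathrm{sparse}}\Lambda_\calS(f,g)\le2C\,\E\Big[\sup_{t\in\D_+}\av{|f|}_t^p\,\av{g^s}_t^{1/s}\Big].
\end{equation}
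\end{theorem}

A weight is a measurable function with values in $(0,\infty)$. Following \cite{PV,DKP}, we measure it with the semigroup:
\[
[\omega]_{p,q}:=\sup_{t>0}\big\|(\calA_t\omega^s)^{1/s}(\calA_t\omega^{1-p'})^{p-1}\big\|_\infty.
\]
This is the semigroup version of the characteristic of $A_p\cap RH_{(q/p)'}$.

\begin{theorem}\label{thm:weight}
There is a constant $C$, depending only on $p$ and $q$, such that for every weight $\omega$ with $[\omega]_{p,q}<\infty$ and every $f\in L^2$,
\[
\|Tf\|_{L^p_\omega}\le C\,[\omega]_{p,q}^{\frac1{p-1}}\,\|f\|_{L^p_\omega}.
\]
For every $p$ and $q$, the exponent $\frac1{p-1}$ is the best possible.
\end{theorem}

The dual statement is linear in the semigroup Muckenhoupt characteristic
\[
[\sigma]^H_{A_\beta}:=\sup_{t>0}\big\|\calA_t\sigma\cdot(\calA_t\sigma^{1-\beta'})^{\beta-1}\big\|_\infty.
\]

\begin{coro}\label{cor:linear}
Suppose that equality holds in Assumption (a), and let $1<\beta<r/2<\infty$. If $[\sigma]^H_{A_\beta}<\infty$, then
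\[
\|L^{1/2}u\|_{L^r_\sigma}\le C_{r,\beta}\,[\sigma]^H_{A_\beta}\,\|Du\|_{L^r_\sigma},\qquad u\in\dom L^{1/2}.
\]
In particular, the bound is linear in $[\sigma]^H_{A_2}$ for every $r>4$.
\end{coro}

Since $g$ is arbitrary in \eqref{eq:main}, we also obtain two-weight inequalities; see Corollary \ref{cor:two}.

\begin{rem}
For $(p_0,q_0)=(1,q)$, the sparse forms of \cite{BFP} have the sharp exponent $\max\{\frac1{p-1},\frac{q-1}{q-p}\}$. The second term does not appear in Theorem \ref{thm:weight}. The reason is that we dominate $|Tf|^p$ rather than $|Tf|$. On doubling spaces, forms of this kind appear in \cite{BBR,LLO}. Sparse operators on filtered spaces are studied in \cite{DPS,GL}.
\end{rem}

\begin{rem}
Theorem \ref{thm:sparse} is false for $q>2$, already for Riesz transforms on surfaces (Section \ref{sec:sharp}). We do not know whether it holds for $q=2$. When geometric assumptions do provide an exponent $q_0>2$, the estimate \eqref{eq:BFP} covers exponents and weights which our results do not.
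\end{rem}

\section{Notations and preliminaries on the path space}\label{sec:prelim}

\subsection{Notations}

We write $(f,g)$ for the inner product of $L^2$, $\|f\|_{L^p_\omega}=(\int|f|^p\omega\,d\mu)^{1/p}$, and $\Omega^c=M\setminus\Omega$. Outside Section \ref{sec:examples}, the constants $C$, and those implicit in $\lesssim$, depend only on the exponents.

We shall need paths with negative times. Kolmogorov's extension theorem gives a $\sigma$-finite measure $\PP$ on $(M\cup\{\partial\})^{\D}$ with the following properties. The point $X_0$ has law $\mu$. Given $X_0$, the processes $(X_t)_{t\ge0}$ and $(X_{-t})_{t\ge0}$ are independent, and each is a Markov process with semigroup $(H_t)$, absorbed at $\partial$. The time set is countable, so no regularity of the paths is required. The law of $X_t$ on $M$ is at most $\mu$, so $\mu$-null sets play no role.

By the symmetry of $H_t$, if $t_0<\dots<t_n$ and one of these times is $0$, then
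\begin{equation}\label{eq:fdd}
\E\prod_{i=0}^n\varphi_i(X_{t_i})=\int_M\varphi_0H_{t_1-t_0}\big(\varphi_1H_{t_2-t_1}(\cdots\varphi_n)\big)\,d\mu,\qquad\varphi_i\ge0.
\end{equation}

\subsection{Martingales}

Let $\varphi\ge0$ and $t\in\D_+$. Let $\Theta\ge0$ be $\calF_t$-measurable and vanish on $\{X_t=\partial\}$. Since $H_t\varphi=H_t1\cdot\calA_t\varphi$, formula \eqref{eq:fdd} gives
\begin{equation}\label{eq:mart}
\E[\varphi(X_0)\,\Theta]=\E[\av{\varphi}_t\,\Theta].
\end{equation}
In other words, $\av\varphi_t=\E[\varphi(X_0)\,|\,\calF_t]$. This is Rota's reverse martingale \cite{Rota}. We use Doob's inequalities in the forms
\begin{gather}
\lambda\,\PP\Big[\sup_{0\le u\le t}\av\varphi_u>\lambda\,\Big|\,\calF_t\Big]\le\av\varphi_t,\label{eq:doobw}\\
\Big\|\sup_{t\in\D_+}\E[\Theta\,|\,\calF_t]\Big\|_{L^r(\PP)}\le r'\|\Theta\|_{L^r(\PP)},\qquad1<r<\infty,\ \Theta\ge0.\label{eq:doob}
\end{gather}
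Their usual proofs split a level set according to the largest time, in a finite set of times, at which the level is exceeded. They are therefore not affected by the killing. For the same reason, \eqref{eq:doob} holds for the measure $\sigma(X_0)\PP$ whenever $\sigma$ is a weight with $\calA_t\sigma<\infty$ for all $t$.

Put $\varphi^*:=\sup_{t\in\D_+}H_t|\varphi|$, and note that $|\varphi|\le\varphi^*$. Since $H_{2t}|\varphi|(x)\le\E_x\av{|\varphi|}_t$, inequality \eqref{eq:doob} gives Stein's maximal inequality \cite{Stein}:
\begin{equation}\label{eq:stein}
\|\varphi^*\|_r\le r'\|\varphi\|_r,\qquad1<r<\infty.
\end{equation}

\subsection{Shifts}

For $t\in\D$, let $\theta_t$ be the shift of paths, $X_u\circ\theta_t=X_{u+t}$, and set
\[
S_t\Theta:=\one_{\{X_t\in M\}}\,\Theta\circ\theta_t.
\]
By \eqref{eq:fdd}, the identity $\E[S_t\Theta]=\E[\Theta\one_{\{X_{-t}\in M\}}]$ holds for products $\Theta=\prod\varphi_i(X_{t_i})$, hence for all $\Theta\ge0$. Consequently $S_t$ is a positive contraction on $L^1(\PP)$ and on $L^\infty(\PP)$, and
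\begin{equation}\label{eq:adj}
\E[S_t\Theta\cdot\Theta']=\E[\Theta\cdot S_{-t}\Theta'],\qquad\Theta,\Theta'\ge0.
\end{equation}
Moreover $S_t^n=S_{nt}$ for $n\ge0$. For $\eps\in\D_+$ we put
\[
\calM^\pm_\eps\Theta:=\sup_{n\ge1}\frac1n\sum_{m=0}^{n-1}S_{\pm\eps}^m\Theta.
\]
The Dunford--Schwartz maximal theorem \cite[Section VIII.6]{DS} applies to every operator which contracts both $L^1$ and $L^\infty$. It gives
\begin{equation}\label{eq:DS}
\|\calM^\pm_\eps\Theta\|_{L^r(\PP)}\le C_r\|\Theta\|_{L^r(\PP)},\qquad1<r<\infty,
\end{equation}
with a constant depending only on $r$.

\section{Examples and applications}\label{sec:examples}

In each example, Assumption (b) holds because the gradient of a function in $W^{1,1}_{\rm loc}$ vanishes almost everywhere on its zero set. Assumption (a) holds with equality.

\subsection{Riesz transforms on manifolds}

Let $M$ be a Riemannian manifold with a smooth positive density. Let $L=\Delta\ge0$ be its Laplacian (the Friedrichs extension if $M$ is not complete), and take $H_t=e^{-t\Delta}$ and $D=\nabla$. Our results apply to $\nabla\Delta^{-1/2}$, with constants which do not depend on $M$ or on its dimension. Stochastic completeness is not required. The case $g=1$ of \eqref{eq:main} is the $L^p$ bound conjectured in \cite{CD2} and proved in \cite{CJLL}. Our proof does not use that result.

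There are many admissible weights on non-doubling manifolds. For instance, take the upper half-space model of hyperbolic $n$-space, with height $y$. On functions of $u=\log y$, the Laplacian acts as $-\partial_u^2+(n-1)\partial_u$. The drift only translates the Gaussian averages. Hence the characteristic $[\,w(\log y)\,]_{p,q}$ is equal to that of $w$ for the heat semigroup on $\R$. By Proposition \ref{prop:gauss} below, it is finite for every $w\in A_p(\R)\cap RH_s(\R)$.

\subsection{Second order operators on arbitrary open sets}

Let $M\subset\R^n$ be open. Let $A$ be a measurable, real symmetric, positive definite matrix function such that $A$ and $A^{-1}$ are locally bounded. Let $L=-\operatorname{div}(A\nabla)$ with Dirichlet or Neumann conditions, and take $H_t=e^{-tL}$ and $D=A^{1/2}\nabla$. Our results apply, with constants independent of the domain and of the ellipticity. With Neumann conditions, the domain need not be doubling, and the semigroup need not map $L^2$ into any $L^r$ with $r>2$.

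\subsection{Magnetic Schr\"odinger operators}

On $\R^n$, let $L=(\nabla-ia)^*(\nabla-ia)+V$, with $a\in L^2_{\rm loc}(\R^n;\R^n)$ and $0\le V\in L^1_{\rm loc}$. The diamagnetic inequality \cite{Simon} states that \eqref{eq:dom} holds with the Gauss--Weierstrass semigroup as $H_t$. We may take $Du=((\nabla-ia)u,V^{1/2}u)$. The constants are independent of $a$, $V$ and $n$.

\subsection{Comparison with the classical weights}

Let $[\omega]_{A_p}$ and $[\omega]_{RH_s}$ denote the usual characteristics, defined with balls.

\begin{proposition}\label{prop:gauss}
Let $(M,d,\mu)$ be doubling. Suppose that $H_t1=1$ and that $H_t$ has a kernel bounded by $C\mu(B(x,\sqrt t))^{-1}e^{-cd(x,y)^2/t}$. Then
\[
[\omega]_{p,q}\lesssim[\omega]_{A_p}[\omega]_{RH_s}.
\]
\end{proposition}

\begin{proof}
Put $B_k=B(x,2^k\sqrt t)$, and write $\varphi_B$ for the mean of $\varphi$ over $B$. Splitting into annuli gives $H_t\varphi(x)\lesssim\sup_{k\ge0}e^{-c'4^k}\varphi_{B_k}$ for $\varphi\ge0$. If $m=\max\{k,l\}$, then by doubling
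\[
(\omega^s)_{B_k}^{1/s}\,(\omega^{1-p'})_{B_l}^{p-1}\lesssim2^{Cm}(\omega^s)_{B_m}^{1/s}\,(\omega^{1-p'})_{B_m}^{p-1}\le2^{Cm}[\omega]_{A_p}[\omega]_{RH_s}.
\]
The Gaussian factors absorb $2^{Cm}$.
\end{proof}

On a doubling manifold with Gaussian bounds, we thus obtain the power $\frac1{p-1}$ of the classical characteristic. By Gehring's lemma, the classes $A_p\cap RH_{(q/p)'}$ with $q<2$ exhaust the class $A_p\cap RH_{(2/p)'}$ which appears in \cite{AM4}.

\section{A linear decomposition and unweighted boundedness}\label{sec:decomp}

We begin with a reduction. For $\delta>0$, the operator $L+\delta$ satisfies our assumptions with the same $H_t$ and $D$. Moreover
\[
D(L+\delta)^{-1/2}f=TL^{1/2}(L+\delta)^{-1/2}f\longrightarrow Tf\quad\text{in }L^2\text{ as }\delta\to0.
\]
The right-hand side of \eqref{eq:main} does not involve $L$. By Fatou's lemma, it is enough to prove Theorem \ref{thm:sparse} when $L\ge\delta$, with constants independent of $\delta$. We assume $L\ge\delta>0$ in this section and the next.

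\subsection{The decomposition}

Let $\Omega\subset M$ be measurable. To avoid defining a Dirichlet problem on such a set, we discretize time. For $\eps=2^{-m}$, $m\ge0$, put
\[
P:=e^{-\eps L},\qquad P_\Omega:=\one_\Omega P\one_\Omega.
\]
These operators are self-adjoint, with norm at most $e^{-\eps\delta}<1$. Define
\[
v_\eps:=(I-P_\Omega)^{-1/2}\one_\Omega f,\qquad K_\eps f:=f-(I-P)^{1/2}v_\eps.
\]
The function $v_\eps$ vanishes on $\Omega^c$. We write $Y_n:=X_{n\eps}$ for $n\in\Z$, and
\[
\tau:=\min\{n\ge0:Y_n\in\Omega^c\}\in\{0,1,\dots,\infty\}.
\]

\begin{lemma}\label{lem:K}
Let $f,\varphi\in L^2$. Then
\begin{equation}\label{eq:K2}
\|f-K_\eps f\|_2\le\|f\|_2,\qquad\|K_\eps f\|_2^2\le2\operatorname{Re}(K_\eps f,f),
\end{equation}
and
\begin{equation}\label{eq:Kpath}
|(K_\eps f,\varphi)|\le\sum_{j,r\ge0}k(j,r)\,\E\Big[|f|(Y_0)\,\one_{\{\tau=j\}}\,H_{r\eps}|\varphi|(Y_j)\Big].
\end{equation}
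Here the $k(j,r)$ are universal numbers which satisfy $k(0,0)=1$ and
\begin{equation}\label{eq:k}
0\le k(j,r)\le\frac1{\sqrt{(j+1)(r+1)}},\qquad\sum_{r\ge0}k(j,r)=1.
\end{equation}
\end{lemma}

\begin{proof}
Since $v_\eps$ vanishes on $\Omega^c$,
\[
\|f-K_\eps f\|_2^2=((I-P)v_\eps,v_\eps)=((I-P_\Omega)v_\eps,v_\eps)=\|\one_\Omega f\|_2^2.
\]
This is the first part of \eqref{eq:K2}. Expanding the square gives the second.

Write $(1-z)^{-1/2}=\sum_nc_nz^n$. Then $(n+1)c_{n+1}=(n+\frac12)c_n$ and $0<c_n\le(n+1)^{-1/2}$. Put $B_j:=\one_{\Omega^c}(P\one_\Omega)^j$. By induction on $n$,
\[
P^n=\one_\Omega(P\one_\Omega)^n+\sum_{j=0}^nP^{n-j}B_j.
\]
Multiply by $c_n$, apply to $f$ and sum over $n$. All the series converge absolutely, because $\|P\|<1$, and we find
\[
(I-P)^{-1/2}f-v_\eps=\sum_{j\ge0}\sum_{n\ge j}c_nP^{n-j}B_jf.
\]
Applying $(I-P)^{1/2}$ yields
\begin{equation}\label{eq:Kseries}
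K_\eps f=\sum_{j,r\ge0}k(j,r)P^rB_jf,
\end{equation}
where the coefficients are defined by
\[
\sum_{r\ge0}k(j,r)z^{j+r}=(1-z)^{1/2}y_j(z),\qquad y_j(z):=\sum_{n\ge j}c_nz^n.
\]
For $j=0$, this function is the constant $1$. For $j\ge1$, the recurrence for $c_n$ gives $(1-z)y_j'-\frac12y_j=jc_jz^{j-1}$, that is,
\[
\big((1-z)^{1/2}y_j\big)'=jc_jz^{j-1}(1-z)^{-1/2}.
\]
Hence $k(j,r)=\frac j{j+r}c_jc_r$, which proves the first part of \eqref{eq:k}. The second part follows by letting $z\uparrow1$, since $y_j$ differs from $(1-z)^{-1/2}$ by a polynomial.

Finally, \eqref{eq:dom} gives
\[
|(P^rB_jf,\varphi)|\le\int_M\one_{\Omega^c}(H_\eps\one_\Omega)^j|f|\cdot H_{r\eps}|\varphi|\,d\mu.
\]
By \eqref{eq:fdd}, the right-hand side is the expectation in \eqref{eq:Kpath}. We conclude with \eqref{eq:Kseries}.
\end{proof}

\begin{proposition}\label{prop:lusin}
Let $f\in L^2$. A subsequence of $K_\eps f$ converges weakly in $L^2$, as $\eps\to0$, to a function $h$ such that
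\[
Tf=Th\quad\text{almost everywhere on }\Omega^c.
\]
In particular, $\|h\|_r\le\sup_\eps\|K_\eps f\|_r$ for $1<r<\infty$.
\end{proposition}

\begin{proof}
Put $u_\eps=\sqrt\eps\,v_\eps$ and $L_\eps=(I-e^{-\eps L})/\eps$, so that $L_\eps^{1/2}u_\eps=f-K_\eps f$. We have $L_\eps\ge1-e^{-\delta}$ for $\eps\le1$. By \eqref{eq:K2}, both $K_\eps f$ and $u_\eps$ are therefore bounded in $L^2$. Along a subsequence they converge weakly to some $h$ and $u$, and $u=0$ on $\Omega^c$.

For $\varphi\in\dom L^{1/2}$, the spectral theorem gives $L_\eps^{1/2}\varphi\to L^{1/2}\varphi$ in $L^2$. Hence $(u,L^{1/2}\varphi)=(f-h,\varphi)$. It follows that $u\in\dom L^{1/2}$ and $L^{1/2}u=f-h$. Thus $Tf-Th=Du$, which vanishes on $\Omega^c$ by Assumption (b). The last assertion follows by testing against $L^2\cap L^{r'}$.
\end{proof}

\subsection{Unweighted boundedness}

The next result is known \cite{CJLL,Ouh}. We include a proof because it is short and keeps the paper self-contained.

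\begin{proposition}\label{prop:unw}
For $1<q<2$ and $f\in L^2\cap L^q$, we have $\|Tf\|_q\le C_q\|f\|_q$.
\end{proposition}

\begin{proof}
Let $\lambda>0$ and $\Omega=\{f^*>\lambda\}$. We use \eqref{eq:Kpath} with $\varphi=f$. The terms with $j=0$ contribute $\int_{\Omega^c}|f|^2$. On $\{\tau=j\}$ with $j\ge1$, we have $Y_0\in\Omega$ and $H_{r\eps}|f|(Y_j)\le\lambda$. By \eqref{eq:K2} and \eqref{eq:k}, the function $h$ of Proposition \ref{prop:lusin} therefore satisfies
\[
\|h\|_2^2\le2\int_{\Omega^c}|f|^2\,d\mu+2\lambda\int_\Omega|f|\,d\mu.
\]
Since $Tf=Th$ on $\Omega^c$ and $T$ is a contraction,
\[
\mu(|Tf|>\lambda)\le\mu(f^*>\lambda)+\frac2{\lambda^2}\int_{\{f^*\le\lambda\}}(f^*)^2\,d\mu+\frac2\lambda\int_{\{f^*>\lambda\}}f^*\,d\mu.
\]
Integrate against $q\lambda^{q-1}d\lambda$ and use \eqref{eq:stein}.
\end{proof}

\section{Boundedness of the operator by sparse forms}

\subsection{A localized estimate}

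The following proposition takes the place of the off-diagonal estimates. Suppose that the paths starting in $\Omega^c$ rarely meet large values of a function $a$. Then, on $\Omega^c$, the operator $T$ feels the averages of $f$ only after they have been divided by $a^{1/q'}$.

\begin{proposition}\label{prop:key}
Let $1<q<2$, and let $a_t:M\to[1,\infty]$, $t\in\D_+$, be measurable functions. Let $\Omega$ be a measurable set such that
\begin{equation}\label{eq:hypA}
\E_x\sup_{t\in\D_+}a_t(X_t)\le2\qquad\text{for almost every }x\in\Omega^c.
\end{equation}
For $f\in L^2$, put
\[
N:=\sup_{t\in\D_+,\ X_t\in M}\av{|f|}_t\,a_t(X_t)^{-1/q'}.
\]
Then
\[
\int_{\Omega^c}|Tf|^q\,d\mu\le C_q\,\E N^q.
\]
\end{proposition}

\begin{proof}
By Propositions \ref{prop:lusin} and \ref{prop:unw}, it suffices to prove that
\begin{equation}\label{eq:goal}
|(K_\eps f,\varphi)|\lesssim\|N\|_{L^q(\PP)}\|\varphi\|_{q'},\qquad\varphi\in L^2\cap L^{q'},
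\end{equation}
uniformly in $\eps$. We fix $\eps$ and start from \eqref{eq:Kpath}.

\medskip\noindent
{\bf Step 1:} Reduction to $r\le j/2$.

If $r'\le r$, then $H_{r\eps}|\varphi|\le H_{r'\eps}\varphi^*$. For $r>j/2$, we average this inequality over the integers $0\le r'\le j/2$, of which there are at least $(j+1)/2$. Together with \eqref{eq:k}, this gives
\[
\sum_{r\ge0}k(j,r)H_{r\eps}|\varphi|\le3\sum_{0\le r\le j/2}\frac{H_{r\eps}\varphi^*}{\sqrt{(j+1)(r+1)}}.
\]
By the Markov property,
\begin{equation}\label{eq:step1}
|(K_\eps f,\varphi)|\le3\sum_{j\ge0}\sum_{0\le r\le j/2}\frac{I_{j,r}}{\sqrt{(j+1)(r+1)}},
\end{equation}
where $I_{j,r}:=\E\big[|f|(Y_0)\one_{\{\tau=j\}}\varphi^*(Y_{j+r})\big]$.

\medskip\noindent
{\bf Step 2:} Moving the factor $a$ onto $\varphi$.

We look backwards in time from the last visit to $\Omega^c$. Put
\[
\check A:=\sup_{t\in\D_+}a_t(X_{-t}),\qquad\gamma:=\min\{n\ge0:Y_{-n}\in\Omega^c\},
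\]
and
\[
\Phi:=\varphi^*(X_0)\sum_{n\ge0}\one_{\{\gamma=n\}}\big(\check A\circ\theta_{-n\eps}\big)^{1/q'}.
\]
Apply the Markov property to the backward process at time $n\eps$, and use \eqref{eq:hypA} and \eqref{eq:stein}. We get
\begin{equation}\label{eq:Phi}
\E\Phi^{q'}\le2\|\varphi^*\|_{q'}^{q'}\lesssim\|\varphi\|_{q'}^{q'}.
\end{equation}
We claim that, for all integers $0\le r\le j/2$ and $0\le i\le j/4$,
\begin{equation}\label{eq:claim}
I_{j,r}\le\E\Big[\one_{\{\tau=i\}}\cdot S_{-\eps}^{j-i}N\cdot S_\eps^{i+r}\Phi\Big].
\end{equation}

To prove it, we enlarge $\{\tau=j\}$ to the event
\[
B:=\{Y_{j-i},\dots,Y_{j-1}\in\Omega,\ Y_j\in\Omega^c\}.
\]
We split $B$ into the events $B^l$, $j\le l\le j+r$, on which $l$ is the last index in $[j,j+r]$ with $Y_l\in\Omega^c$. Fix $l$ and consider the midpoint $t=l\eps/2\in\D_+$. Since $l/2\le3j/4\le j-i$, the function $\one_{B^l}\varphi^*(Y_{j+r})$ is $\calF_t$-measurable. It also vanishes on $\{X_t=\partial\}$. So \eqref{eq:mart} gives
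\[
\E\big[|f|(Y_0)\one_{B^l}\varphi^*(Y_{j+r})\big]=\E\big[\av{|f|}_t\one_{B^l}\varphi^*(Y_{j+r})\big].
\]
The time $t$ is at distance $t$ both from $0$ and from $l\eps$. Hence
\[
a_t(X_t)\le\check A\circ\theta_{l\eps}\qquad\text{and}\qquad\av{|f|}_t\le N\big(\check A\circ\theta_{l\eps}\big)^{1/q'},
\]
where the second inequality holds wherever $\check A\circ\theta_{l\eps}$ is finite. On $B^l$, we also have
\[
\varphi^*(Y_{j+r})\big(\check A\circ\theta_{l\eps}\big)^{1/q'}=S_\eps^{j+r}\Phi,
\]
which is finite almost everywhere by \eqref{eq:Phi}. Summing over $l$, we obtain
\[
I_{j,r}\le\E\big[N\,\one_B\,S_\eps^{j+r}\Phi\big]=\E\Big[N\cdot S_\eps^{j-i}\big(\one_{\{\tau=i\}}S_\eps^{i+r}\Phi\big)\Big].
\]
Now \eqref{eq:claim} follows from \eqref{eq:adj}.

\medskip\noindent
{\bf Step 3:} Summation.

We average \eqref{eq:claim} over the integers $i$ with $\lfloor j/8\rfloor\le i\le\lfloor j/4\rfloor$. There are at least $(j+1)/8$ of them. For each of these, the number $n_i:=8(i+1)$ satisfies $j<n_i\le8(j+1)$. Inserting this in \eqref{eq:step1} gives
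\[
|(K_\eps f,\varphi)|\lesssim\sum_{i\ge0}\E\Bigg[\one_{\{\tau=i\}}\Big(\frac1{n_i}\sum_{m<n_i}S_{-\eps}^mN\Big)\Big(\frac1{\sqrt{n_i}}\sum_{r<n_i/2}\frac{S_\eps^{i+r}\Phi}{\sqrt{r+1}}\Big)\Bigg].
\]
The first bracket is at most $\calM_\eps^-N$. Since $q<2$, we may choose $\kappa=(2+q')/2$, so that $2<\kappa<q'$. Then $\kappa'<2$, and $i+r<n_i$ in the second bracket. By H\"older's inequality, this bracket is at most
\[
\frac1{\sqrt{n_i}}\Big(\sum_{r<n_i}(r+1)^{-\kappa'/2}\Big)^{1/\kappa'}\Big(\sum_{m<n_i}S_\eps^m(\Phi^\kappa)\Big)^{1/\kappa}\lesssim\big(\calM_\eps^+(\Phi^\kappa)\big)^{1/\kappa}.
\]
The events $\{\tau=i\}$ are disjoint. Therefore, by \eqref{eq:DS} with the exponents $q$ and $q'/\kappa$,
\[
|(K_\eps f,\varphi)|\lesssim\E\Big[\calM^-_\eps N\cdot\big(\calM_\eps^+(\Phi^\kappa)\big)^{1/\kappa}\Big]\lesssim\|N\|_{L^q(\PP)}\|\Phi\|_{L^{q'}(\PP)}.
\]
With \eqref{eq:Phi}, this proves \eqref{eq:goal}.
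\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

The second inequality in \eqref{eq:main} follows from the definition of sparseness. Indeed, in each term of $\Lambda_\calS$ we may replace $\one_Q$ by $2\one_{E_{t,Q}}$, and these sets are disjoint.

For the first inequality we may assume, by monotone convergence, that $g$ is bounded. Put
\[
F_t:=\av{|f|}_t,\qquad G_t:=\av{g^s}_t,\qquad\rho_t:=F_t\,G_t^{-1/q},
\]
with $\rho_t=0$ where $F_t=0$, and $\rho_t=\infty$ where $F_t>0=G_t$. Each $\rho_t$ is a function of $X_t$. Define
\[
\Sigma(x):=\E_x\sup_{t\in\D_+}\rho_t^p,\qquad U(\lambda):=\sup\{F_t:t\in\D_+,\ \rho_t\le\lambda\},
\]
with $\sup\emptyset=0$, and
\[
\calJ:=\int_0^\infty\lambda^{p-q-1}\,\E\big[U(\lambda)^q\big]\,d\lambda.
\]
By a change of variables,
\begin{equation}\label{eq:scale}
\int_0^\infty\lambda^{p-q-1}\,\E\big[U(2^i\lambda)^q\big]\,d\lambda=2^{i(q-p)}\calJ.
\end{equation}
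We first bound the left-hand side of \eqref{eq:main} by $\calJ$, and then bound $\calJ$ by sparse forms.

\medskip\noindent
{\bf Step 1:} We show that
\begin{equation}\label{eq:first}
\int_M|Tf|^q\,\Sigma^{1-q/p}\,d\mu\lesssim\calJ.
\end{equation}

Fix $\lambda>0$. Take $\Omega=\{\Sigma>\lambda^p\}$ and $a_t(X_t)=1+(\rho_t/\lambda)^p$, so that \eqref{eq:hypA} holds. We distinguish the case $\rho_t\le\lambda$ from the cases $2^{i-1}\lambda<\rho_t\le2^i\lambda$, $i\ge1$. Since $q/q'=q-1$, Proposition \ref{prop:key} gives
\[
\int_{\{\Sigma\le\lambda^p\}}|Tf|^q\,d\mu\lesssim\sum_{i\ge0}2^{-ip(q-1)}\,\E\big[U(2^i\lambda)^q\big].
\]
Integrate against $(q-p)\lambda^{p-q-1}d\lambda$. The left-hand side becomes that of \eqref{eq:first}. By \eqref{eq:scale}, the right-hand side becomes a multiple of
\[
\sum_{i\ge0}2^{-ip(q-1)+i(q-p)}\calJ=\sum_{i\ge0}2^{-iq(p-1)}\calJ.
\]
This series converges because $p>1$.

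\medskip\noindent
{\bf Step 2:} We show that
\begin{equation}\label{eq:second}
\int_M\Sigma\,g^s\,d\mu\lesssim\calJ.
\end{equation}

Let $\mathbb T\subset\D_+$ be finite and let $\lambda>0$. For $t\in\mathbb T$, let $Z_t\in\calF_t$ be the event that $t$ is the largest element of $\mathbb T$ with $\rho_t>\lambda$. On $Z_t$, either $G_t=0$ or $G_t=F_t^q\rho_t^{-q}$. In both cases,
\[
G_t\le\sum_{i\ge1}(2^{i-1}\lambda)^{-q}\,U(2^i\lambda)^q.
\]
The events $Z_t$ are disjoint, so by \eqref{eq:mart},
\[
\E\Big[g^s(X_0)\,\one_{\{\max_{\mathbb T}\rho_t>\lambda\}}\Big]=\sum_{t\in\mathbb T}\E[G_t\one_{Z_t}]\le\sum_{i\ge1}(2^{i-1}\lambda)^{-q}\,\E\big[U(2^i\lambda)^q\big].
\]
Let $\mathbb T$ increase to $\D_+$ and integrate against $p\lambda^{p-1}d\lambda$. By \eqref{eq:scale},
\[
\int_M\Sigma\,g^s\,d\mu=\E\Big[g^s(X_0)\sup_t\rho_t^p\Big]\lesssim\sum_{i\ge1}2^{-ip}\calJ,
\]
which is \eqref{eq:second}.

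Suppose that $\calJ<\infty$. Then \eqref{eq:first} and \eqref{eq:second} show that $Tf=0$ almost everywhere on $\{\Sigma=0\}$, and $g=0$ almost everywhere on $\{\Sigma=\infty\}$. Since $\frac pq+\frac1s=1$, H\"older's inequality gives
\begin{equation}\label{eq:J}
\int_M|Tf|^pg\,d\mu\le\Big(\int_M|Tf|^q\Sigma^{1-q/p}\,d\mu\Big)^{p/q}\Big(\int_M\Sigma\,g^s\,d\mu\Big)^{1/s}\lesssim\calJ.
\end{equation}

\medskip\noindent
{\bf Step 3:} Construction of the sparse collections.

It remains to prove that $\calJ\lesssim\sup_\calS\Lambda_\calS(f,g)$. By monotone convergence, we may restrict the times in the definition of $U$ to a finite set $\mathbb T$. All times below belong to $\mathbb T$.

For $k\in\Z$, let $\tau_k$ be the largest $t$ with $F_t>2^k$, and let $G_k^\sharp=\max_{t\le\tau_k}G_t$. Where there is no such $t$, we set $G_{\tau_k}=G_k^\sharp=0$. If $U(\lambda)\in(2^k,2^{k+1}]$, then some $t\le\tau_k$ satisfies $2^k<F_t\le\lambda G_t^{1/q}$, and so $\lambda>2^k(G_k^\sharp)^{-1/q}$. Hence
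\[
\int_0^\infty\lambda^{p-q-1}U(\lambda)^q\,d\lambda\le\sum_k2^{(k+1)q}\int_{2^k(G_k^\sharp)^{-1/q}}^\infty\lambda^{p-q-1}\,d\lambda\lesssim\sum_k2^{kp}(G_k^\sharp)^{1/s}.
\]
Since $s>1$, integrating \eqref{eq:doobw} gives
\[
\E\Big[\max_{u\le t}G_u^{1/s}\,\Big|\,\calF_t\Big]\le s'\,G_t^{1/s}.
\]
We use this on each of the events $\{\tau_k=t\}\in\calF_t$, and obtain
\begin{equation}\label{eq:stop}
\calJ\lesssim\E\sum_k2^{kp}G_{\tau_k}^{1/s}.
\end{equation}

Now put
\[
Q_{k,t}:=\{\tau_k=t,\ F_t\le2^{k+1}\}\in\calF_t.
\]
Suppose that $\tau_k=t$, and let $k'\ge k$ be the integer with $2^{k'}<F_t\le2^{k'+1}$. Then $\tau_{k'}=t$, so the path belongs to $Q_{k',t}$. Since $\sum_{k\le k'}2^{kp}\le2F_t^p$, it follows that
\begin{equation}\label{eq:toQ}
\sum_k2^{kp}G_{\tau_k}^{1/s}\le2\sum_{k,t}\one_{Q_{k,t}}F_t^pG_t^{1/s}.
\end{equation}

Finally, let $E_{k,t}:=Q_{k,t}\cap\{\max_{\mathbb T}F_u\le2^{k+2}\}$. On $Q_{k,t}$, we have $F_u\le2^k$ for $u>t$, and $F_t\le2^{k+1}$. So \eqref{eq:doobw} gives $\PP[E_{k,t}\,|\,\calF_t]\ge\frac12$ on $Q_{k,t}$. On $E_{k,t}$, we have $\tau_k=t$ and $2^k<\max_{\mathbb T}F_u\le2^{k+2}$. The sets $E_{k,t}$ are therefore pairwise disjoint when $k$ is restricted to one parity class.

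Thus the pairs $(t,Q_{k,t})$ form two sparse collections. Together, \eqref{eq:J}, \eqref{eq:stop} and \eqref{eq:toQ} prove the theorem.\qed

\section{Boundedness of the sparse forms}

The next proof adapts Lerner's argument \cite{Ler1} for Buckley's estimate \cite{Buck} of the maximal function.

\begin{proposition}\label{prop:form}
For every sparse collection $\calS$ and every weight $\omega$ with $[\omega]_{p,q}<\infty$,
\[
\Lambda_\calS(f,\omega)\lesssim[\omega]_{p,q}^{p'}\int_M|f|^p\omega\,d\mu.
\]
\end{proposition}

\begin{proof}
Put $\sigma=\omega^{1-p'}$ and $b=(p'-1)/s$, so that $\sigma=(\omega^s)^{-b}$. On $\{X_t\in M\}$, let
\[
G_t=\av{\omega^s}_t,\qquad W_t=\frac{\av{|f|}_t}{\av\sigma_t},
\]
and let $W^*=\sup_tW_t$. By \eqref{eq:mart}, $W_t$ is the conditional expectation of $(|f|/\sigma)(X_0)$ given $\calF_t$, for the measure $\sigma(X_0)\PP$. Doob's inequality gives
\begin{equation}\label{eq:wdoob}
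\E\big[(W^*)^p\sigma(X_0)\big]\le(p')^p\int_M|f|^p\sigma^{1-p}\,d\mu=(p')^p\int_M|f|^p\omega\,d\mu.
\end{equation}

By the definition of the characteristic, $\av\sigma_t^{p-1}\le[\omega]_{p,q}G_t^{-1/s}$. This also holds for $t=0$, because $[\omega]_{p,q}\ge1$ by Jensen's inequality. Raising it to the power $p'$, we find
\[
\av{|f|}_t^p\,G_t^{1/s}=W_t^p\,\av\sigma_t^p\,G_t^{1/s}\le[\omega]_{p,q}^{p'}\,W_t^p\,G_t^{-b}.
\]
Let $(t,Q)\in\calS$ and $E=E_{t,Q}$. On $Q$, the conditional H\"older inequality gives
\[
\tfrac12\le\PP[E\,|\,\calF_t]\le G_t^{\frac b{1+b}}\,\E\big[\sigma(X_0)\one_E\,\big|\,\calF_t\big]^{\frac1{1+b}}.
\]
So $G_t^{-b}\le2^{1+b}\,\E[\sigma(X_0)\one_E\,|\,\calF_t]$ on $Q$. Since $W_t$ is $\calF_t$-measurable,
\[
\E\big[\one_Q\av{|f|}_t^pG_t^{1/s}\big]\le2^{1+b}\,[\omega]_{p,q}^{p'}\,\E\big[(W^*)^p\sigma(X_0)\one_E\big].
\]
We sum over $\calS$, using the disjointness of the sets $E$, and apply \eqref{eq:wdoob}.
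\end{proof}

The estimate in Theorem \ref{thm:weight} follows from Theorem \ref{thm:sparse} and Proposition \ref{prop:form}, because $p'/p=\frac1{p-1}$.

\begin{proof}[Proof of Corollary \ref{cor:linear}]
Define $p$ and $q$ by $p'=r$ and $q'=r/\beta$. The condition $1<\beta<r/2$ means exactly that $p<q<2$. Let $\omega=\sigma^{1-p}$. We have $(p-1)s=\frac1{\beta-1}$, so $\omega^s=\sigma^{1-\beta'}$ and
\[
[\omega]_{p,q}^{\frac1{p-1}}=[\sigma]^H_{A_\beta}.
\]
When equality holds in Assumption (a), $T$ is isometric on the closure of the range of $L^{1/2}$. Hence $(L^{1/2}u,f)=(Du,Tf)$ for all $f\in L^2$. By H\"older's inequality and Theorem \ref{thm:weight},
\[
|(L^{1/2}u,f)|\le\|Du\|_{L^r_\sigma}\|Tf\|_{L^p_\omega}\lesssim[\sigma]^H_{A_\beta}\|Du\|_{L^r_\sigma}\|f\|_{L^p_\omega}.
\]
It remains to take the supremum over $f\in L^2$ with $\|f\|_{L^p_\omega}\le1$.
\end{proof}

\begin{coro}\label{cor:two}
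Let $f\in L^2$, and let $\omega$ and $\sigma$ be arbitrary weights.
\begin{itemize}
\item[(a)] Put $\calM_s\omega(x):=\E_x\sup_{t\in\D_+}\av{\omega^s}_t^{1/s}$. Then
\[
\int_M|Tf|^p\omega\,d\mu\le C_{p,q}\int_M|f|^p\,\calM_s\omega\,d\mu.
\]
\item[(b)] Suppose that $(\calA_t\omega^s)^{1/s}(\calA_t\sigma^r)^{(p-1)/r}\le B$ almost everywhere for all $t\ge0$, where $r>1$. Then
\[
\int_M|Tf|^p\omega\,d\mu\le C_{p,q,r}\,B\int_M|f|^p\sigma^{1-p}\,d\mu.
\]
\end{itemize}
\end{coro}

\begin{proof}
We bound the last member of \eqref{eq:main}, with $g=\omega$.

For (a), let $\Gamma=\sup_t\av{\omega^s}_t^{1/s}$. Then
\[
\av{|f|}_t^p\,\av{\omega^s}_t^{1/s}\le\E\big[|f|(X_0)\Gamma^{1/p}\,\big|\,\calF_t\big]^p,
\]
and we apply \eqref{eq:doob} with the exponent $p$.

For (b), let $m=(rp')'$, so that $1<m<p$, and let $\varphi=|f|\sigma^{-1/p'}$. H\"older's inequality gives $\av{|f|}_t\le\av{\varphi^m}_t^{1/m}\av{\sigma^r}_t^{1/(rp')}$. Hence
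\[
\av{|f|}_t^p\,\av{\omega^s}_t^{1/s}\le B\,\av{\varphi^m}_t^{p/m},
\]
and we apply \eqref{eq:doob} with the exponent $p/m$.
\end{proof}

\section{Sharpness of the weighted estimates}\label{sec:sharp}

The exponent in Theorem \ref{thm:weight} is attained by a Riesz transform, and not only by the sparse forms. The classical power weights show this.

\begin{proposition}
For $1<p<q<2$, the exponent $\frac1{p-1}$ in Theorem \ref{thm:weight} cannot be lowered, even when $M=\R$, $L=-\frac{d^2}{dx^2}$ and $D=\frac d{dx}$.
\end{proposition}

\begin{proof}
Here $T$ is the Hilbert transform, up to a sign. For $0<\eta<\frac12$, let $\omega(x)=|x|^{(p-1)(1-\eta)}$. Then $[\omega]_{A_p}\lesssim\eta^{1-p}$ and $[\omega]_{RH_s}\lesssim1$. So $[\omega]_{p,q}\lesssim\eta^{1-p}$, by Proposition \ref{prop:gauss}.

Let $f(x)=x^{\eta-1}\one_{(0,1)}(x)$, so that $\|f\|_{L^p_\omega}^p=1/\eta$. For $-1<x<0$,
\[
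|Tf(x)|=\frac1\pi\int_0^1\frac{y^{\eta-1}}{y+|x|}\,dy\ge\frac{|x|^{\eta-1}}{2\pi\eta}.
\]
Therefore $\|Tf\|_{L^p_\omega}\ge(2\pi\eta)^{-1}\|f\|_{L^p_\omega}$. The function $f$ is not in $L^2$, but we may replace it by $f\one_{(1/n,1)}$ and let $n\to\infty$ by monotone convergence. A bound with exponent $\alpha$ thus implies $\eta^{-1}\lesssim\eta^{-\alpha(p-1)}$ as $\eta\to0$, and so $\alpha\ge\frac1{p-1}$.
\end{proof}

The range of $q$ is optimal as well, except possibly for its endpoint.

\begin{proposition}
There is a complete Riemannian surface on which \eqref{eq:main} fails for the Riesz transform, for every $q>2$ and every $1<p<q$.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:main} holds, and choose $r$ with $\max\{2,p\}<r<q$. Then $(r/p)'>s$. By H\"older's inequality and \eqref{eq:doob}, the last member of \eqref{eq:main} is at most $C\|f\|_r^p\|g\|_{(r/p)'}$. Taking the supremum over $g$ shows that $T$ is bounded on $L^r$. However, on the connected sum of two Euclidean planes, the Riesz transform is unbounded on $L^r$ for every $r>2$ \cite{CD1}.
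\end{proof}

\end{document}
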